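\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tv}{d_{\mathrm{TV}}}

\begin{document}
\title{Unique Bernoulli $g$-measures beyond the coupling threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$g$-measure, Bernoulli property, perturbation of Markov chains}
\subjclass[2020]{37A05, 37A35, 60G10}

\begin{abstract}
Let $g>0$ be a $g$-function on a finite alphabet, and put
$v_n=\var_n\log g$ and $W_n=v_1^2+\dots+v_n^2$. We extend the criterion of
Johansson, \"Oberg and Pollicott for a unique Bernoulli $g$-measure. Three
special cases of our hypotheses are, for some $\beta<1$ or $\epsilon>0$,
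\begin{enumerate}
\item $W_n\le 8\log n-(\log n)/(\log\log n)^{\beta}$ for infinitely many $n$,
\item $\liminf_n v_n(\sqrt n\,e^{W_n/18})^{1+\epsilon}=0$,
\item $\liminf_n v_n(\sqrt n\,e^{W_n/24})^{1+\epsilon}=0$.
\end{enumerate}
Each gives uniqueness. The first two also give the Bernoulli property and
convergence of the iterates of the transfer operator. Condition (1) is proved
by coupling, and contains both their criterion and that of Berger, Conache,
Johansson and \"Oberg. The other two rest on a perturbation argument and pass
the threshold $8\log n$ at which the coupling argument stops: they allow
$W_n\ge\kappa\log n$ for all $n$, with any $\kappa<9$ and any $\kappa<12$,
respectively.
\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a finite set and $X=S^{\mathbb Z_+}$. A \emph{$g$-function} is here
a continuous function $g>0$ on $X$ with $\sum_{\alpha\in S}g(\alpha x)=1$ for
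all $x$. We regard $x$ as a past, most recent symbol first, and $g(\alpha x)$
as the probability that $\alpha$ comes next. The transfer operator is
\[
\CL f(x)=\sum_{\alpha\in S}g(\alpha x)f(\alpha x),
\]
and a \emph{$g$-measure}, in the terminology of Keane \cite{keane}, is a
probability measure $\mu$ with $\CL^*\mu=\mu$. One exists by compactness. We
call $\mu$ \emph{Bernoulli} if its natural extension is isomorphic to a
Bernoulli shift, and \emph{attractive} if $\CL^kf\to\int f\,d\mu$ uniformly
for every continuous $f$.

Write $\var_nf$ for the supremum of $|f(x)-f(y)|$ over points $x,y$ that share
their first $n$ coordinates. Throughout, $(v_n)_{n\ge1}$ is a non-increasing
sequence with
\[
\var_n\log g\le v_n,\qquad\text{and}\qquad W_n=\sum_{k=1}^n v_k^2 .
\]

Doeblin and Fortet \cite{df} proved uniqueness when $\sum v_n<\infty$, Berbee
\cite{berbee} when $\sum e^{-v_1-\dots-v_n}=\infty$, and Johansson and \"Oberg
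\cite{jo} when $\sum v_n^2<\infty$. Uniqueness can fail, as Bramson and Kalikow
\cite{bk} showed, and by Berger, Hoffman and Sidoravicius \cite{bhs} it can
fail with $v\in\ell^p$ for any $p>2$.

Johansson, \"Oberg and Pollicott \cite{jop} united the positive results. For
integers $0=B_0<B_1<\cdots$ they put
\[
s_l=\frac18\sum_{B_{l-1}\le k<B_l}(\var_k\log g)^2,\qquad r_l=\sqrt{2s_l}+2s_l,
\]
and obtained a unique Bernoulli $g$-measure whenever the blocks can be chosen
so that
\begin{equation}\label{e.jop}
r_l\to0\quad\text{and}\quad\sum_l(B_l-B_{l-1})e^{-r_1-\dots-r_l}=\infty .
\end{equation}
This covers $v_n=o(n^{-1/2})$. Berger, Conache, Johansson and \"Oberg
\cite{bcjo} later proved uniqueness when $\limsup\sqrt n\,v_n<2$.

Both papers couple two chains so that they agree for a long time. Such
arguments have a natural limit. Roughly, the variations guarantee agreement on
$n$ given consecutive symbols only with probability $e^{-W_n/8}$, and there
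are about $n$ places to try. One therefore needs $W_n$ to fall below about
$8\log n$. We call this the coupling threshold. The purpose of this paper is
to reach it, and then to prove uniqueness and the Bernoulli property under
conditions that allow $W_n$ to stay well above it.

There are two ideas in the proof.

The first is to ask for less than agreement. We split $v=a+b$ and pay only for
the part $a$. After a waiting time of about $T$, determined by $a$, the law of
the last $n$ symbols is mostly dominated by $m$ times a fixed measure, where
$m$ is determined by $b$. The process then resembles a Markov chain with $m$
states whose steps take time $T$. The trade between $T$ and $m$ comes from the
exponential tilting in the sphere-packing bound of Shannon, Gallager and
Berlekamp \cite{sgb}.

The second is to treat the dependence on symbols more than $n$ steps back as a
perturbation, of relative size $v_n\sqrt T$. A relative perturbation of an
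$m$-state chain is amplified in the stationary law by a factor $O(m)$, however
slowly the chain mixes; see O'Cinneide \cite{oc}. We prove a version of this
for dominated kernels and non-Markovian perturbations. For the Bernoulli
property we need a time-dependent version, in which the factor over $J$ steps
is about $(mJ)^{1/3}$. The exponent $1/3$ was suggested by the work of
Braverman, Garg and Zamir \cite{bgz} on detecting the bias of a coin with
limited memory. The estimates we use are proved below.

To state the result, put, for non-negative sequences $a$ and $b$,
\[
T_n(a)=\max_{1\le k\le n}k\exp\Big(\frac18\sum_{j=k}^na_j^2\Big),\qquad
m_n(b)=\exp\Big(\frac18\sum_{j=1}^nb_j^2\Big).
\]

\begin{thm}\label{t.main}
Let $v=a+b$ with $a,b\ge0$, and let $\epsilon>0$ and $0<\beta<1$. There is a
unique $g$-measure, and it is Bernoulli and attractive, if either
\begin{equation}\tag{A}\label{A}
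W_n\le8\log n-\frac{\log n}{(\log\log n)^\beta}\quad\text{for infinitely many }n,
\end{equation}
or
\begin{equation}\tag{B}\label{B}
\liminf_{n\to\infty}\ v_n\big(T_n(a)^{1/6}\,T_n(v)^{1/3}\,m_n(b)^{1/3}\big)^{1+\epsilon}=0 .
\end{equation}
The $g$-measure is also unique if
\begin{equation}\tag{C}\label{C}
\liminf_{n\to\infty}\ v_n\big(T_n(a)^{1/2}\,m_n(b)\big)^{1+\epsilon}=0 .
\end{equation}
\end{thm}

In Section \ref{s.ex} we show that \eqref{A} contains \eqref{e.jop} and the
condition of \cite{bcjo}. We also show that \eqref{B} and \eqref{C} are
compatible with $W_n\ge\kappa\log n$ for all $n$, for every $\kappa<9$ and
every $\kappa<12$, respectively.

The theorem does not determine the sharp constant for $v_n=c/\sqrt n$, which
is asked for in \cite{jop} and \cite{bcjo}. It gives a unique Bernoulli
measure for $c<2\sqrt2$, so the constant is not $2$, the value conjectured in
\cite{bcjo}. For larger $c$ it needs the variations to be polynomially smaller
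than $n^{-1/2}$ along some subsequence, which may be arbitrarily sparse
(Proposition \ref{p.dip}). We do not know whether $9$ and $12$ are optimal.

\section{Preliminaries}

\subsection{The Bernoulli property and the $\bar d$-metric}

Let $P_x$ be the law of the symbols $\xi_1,\xi_2,\dots$ generated from the past
$x$, let $\E_x$ be its expectation, and put
$x^{(k)}=(\xi_k,\dots,\xi_1,x_0,x_1,\dots)$. Thus
$\CL^kf(x)=\E_xf(x^{(k)})$. We also write $P_x$ for the marginals on finite
words. We put $\osc f=\sup f-\inf f$ and
$\tv(\nu,\nu')=\sup_A|\nu(A)-\nu'(A)|$. The letter $C$ denotes absolute
constants.

For probability measures on $S^D$, let $\bar d_D$ be the least expected
proportion of disagreeing coordinates over all couplings, and set
\[
\delta_D=\sup_{x,y}\bar d_D(P_x,P_y).
\]

\begin{lem}\label{l.crit}
If $\inf_k\osc\CL^kf=0$ for every $f$ that depends on finitely many
coordinates, then the $g$-measure is unique and attractive. If
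$\inf_D\delta_D=0$, then every $g$-measure is Bernoulli.
\end{lem}

\begin{proof}
The first statement holds because $\osc\CL^kf$ is non-increasing and
$\int\CL^kf\,d\mu=\int f\,d\mu$. For the second, the law of $D$ consecutive
symbols of the stationary process is a mixture of the $P_x$, and so is their
conditional law given any number of preceding symbols. These laws are within
$\delta_D$ of each other in $\bar d_D$. Hence the process is very weak
Bernoulli, and by Ornstein's theorem \cite{orn} it is isomorphic to a
Bernoulli shift.
\end{proof}

We shall use the following consequence of Hoeffding's lemma, for probability
vectors $\pi,\pi'$:
\begin{equation}\label{e.kl}
\|\log(\pi/\pi')\|_\infty\le\theta\quad\Longrightarrow\quad
0\le\sum\pi\log(\pi/\pi')\le\theta^2/2 .
\end{equation}

\subsection{Tilted chains and domination}

We interpolate between $P_y$ and a law $q$ that does not depend on $y$.

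\begin{lem}\label{l.tilt}
Let $v=a+b$ with $a,b\ge0$. There are laws $q$ and $Q_y$, $y\in X$, for
$(\xi_k)$, positive on all words, such that
$Z_y(t)=(Q_y/P_y)(\xi_1\dots\xi_t)$ satisfies, for $\lambda>0$ and
$0\le k\le t$,
\begin{align}
\E_{Q_y}\big[(Z_y(t)/Z_y(k))^\lambda\big]
 &\le\exp\Big(\frac{\lambda(1+\lambda)}8\sum_{k<j\le t}a_j^2\Big),\label{e.ta}\\
\E_{Q_y}\big[(Q_y/q)(\xi_1\dots\xi_t)^\lambda\big]
 &\le\exp\Big(\frac{\lambda(1+\lambda)}8\sum_{j\le t}b_j^2\Big).\label{e.tb}
\end{align}
If $b=0$ then $Q_y=q$, and if $a=0$ then $Q_y=P_y$.
\end{lem}

\begin{proof}
Fix $w=(\xi_{j-1},\dots,\xi_1)$. Let $\ell(\alpha)$ be the midpoint of the
range of $y\mapsto\log g(\alpha wy)$. Then
$\phi(\alpha)=\log g(\alpha wy)-\ell(\alpha)$ satisfies $|\phi|\le v_j/2$.
Define probability vectors $\pi_s=e^{\ell+s\phi-\psi(s)}$, $s\in\mathbb R$.
Then $\pi_1=g(\,\cdot\,wy)$, and $\pi_0$ does not depend on $y$. Since
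$\psi''$ is a variance of $\phi$, it is at most $v_j^2/4$. Taylor's formula at
$s$ gives
\begin{align*}
\log\sum\pi_s(\pi_s/\pi_{s'})^\lambda
&=\psi(s+\lambda(s-s'))-(1+\lambda)\psi(s)+\lambda\psi(s')\\
&\le\lambda(1+\lambda)(s-s')^2v_j^2/8 .
\end{align*}
Let $\xi_j$ have conditional law $\pi_0$ under $q$ and $\pi_{b_j/v_j}$ under
$Q_y$. (If $v_j=0$, all $\pi_s$ coincide.) Take $s'=1$ and $s'=0$, and
condition successively.
\end{proof}

The next lemma takes the place of the block coupling in \cite{jop}. Let
$n=2^I$ and $D\ge2n$. Put $k_i=2^{-i}n$ for $0\le i\le I$ and $k_{I+1}=0$, and
set
\[
c_i=2^{-i}(i+1)^2,\qquad A_i=\frac18\sum_{k_i<j\le D}a_j^2\qquad(0\le i\le I+1).
\]
Let $R_x$ be the law of $(\xi_{n+1},\dots,\xi_D)$ under $P_x$.

\begin{lem}\label{l.dom}
Let $0<\lambda\le1$ and $p>0$ satisfy
\begin{equation}\label{e.p}
\sum_{i=0}^{I+1}\big(4p\,c_i\,e^{(1+\lambda)A_i}\big)^\lambda\le\frac18 .
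\end{equation}
Put $m=8^{1/\lambda}m_D(b)^{1+\lambda}$, or $m=1$ if $b=0$. Then there are a
probability measure $\bar q$ and measures $\nu_x$, $x\in X$, of mass at least
$9p/16$, such that
\[
\nu_x\le R_x\quad\text{and}\quad\nu_x\le pm\,\bar q .
\]
In particular, if $b=0$ then $\tv(R_x,R_y)\le1-p/8$ for all $x,y$.
\end{lem}

We prove this in Section \ref{s.rest}, where we also deduce case \eqref{A} of
the theorem from it.

\subsection{Estimates for a Markov approximation}\label{s.markov}

Assume \eqref{B} or \eqref{C}, and let $n\to\infty$ along a subsequence that
realises the lower limit. Both bracketed products are at least $\sqrt n$, so
$nv_n^2\to0$ and $W_{4n}-W_n\to0$. Thus $T_n(a)$, $T_n(v)$ and $m_n(b)$ change
by bounded factors between $n$ and $4n$. We may therefore take $n=2^I$ and use,
in the hypothesis,
\[
\theta=v_n,\qquad T=T_{2n}(a),\qquad T^*=T_{2n}(v),\qquad m_0=m_{2n}(b).
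\]
Set
\[
H=\log T^*,\qquad\eta=e^{-10H}.
\]
Each of $2n$, $T$, $m_0$ and $e^{W_{2n}/8}$ is at most $e^H$. Conversely,
$v^2\le2a^2+2b^2$ gives $e^H\le2ne^{W_{2n}/8}\le T^3m_0^2$. So both products
are at least $e^{H/6}$, and for large $n$
\begin{equation}\label{e.hyp}
\begin{aligned}
\theta\,T^{1/6}(T^*m_0)^{1/3}&\le e^{-\epsilon H/6}&&\text{under \eqref{B}},\\
\theta\,T^{1/2}m_0&\le e^{-\epsilon H/6}&&\text{under \eqref{C}}.
\end{aligned}
\end{equation}
All statements in this subsection and the next are for large $n$.

Fix $x^*\in X$ and let $\hat g(\alpha x)=g(\alpha x_0\dots x_{n-1}x^*)$, with
laws $\hat P_x$. Then $\var_k\log\hat g\le v_k$ for all $k$, and
$|\log g-\log\hat g|\le\theta$. Under $\hat g$, the last $n$ symbols form a
Markov chain on $\Omega=S^n$. Let $R$ be its $2n$-step kernel. We regard
functions on $\Omega$ also as functions on $X$.

Apply Lemma \ref{l.dom} to $\hat g$ with $D=2n$ and $\lambda=H^{-1/2}$. We have
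$I+2\le3H$, $c_ie^{A_i}\le9H^2T/n$ and $A_i\le H$. Hence \eqref{e.p} holds with
\[
n/p=36H^2(24eH)^{\sqrt H}\,T=Te^{o(H)},\qquad\text{and}\qquad m\le m_0e^{o(H)} .
\]
Put
\[
r=\lceil4/p\rceil,\qquad L=2nr\le Te^{o(H)},\qquad K=R^r .
\]
Normalising the $\nu_x$, we can write $R=\frac p2R_1+(1-\frac p2)R_2$ with
Markov kernels $R_1,R_2$ and $R_1(y,\cdot)\le2m\bar q$. Expand $R^r$ according
to the first occurrence of $R_1$. This gives
\begin{equation}\label{e.K}
K(y,A)\le2m\,q'(A)+e^{-2}\qquad(y\in\Omega,\ A\subset\Omega),
\end{equation}
where $q'=\sum_{j<r}\frac p2(1-\frac p2)^j\,\bar qR^{r-1-j}$ has mass at most one.

Apply Lemma \ref{l.dom} again, with the splitting $v=v+0$. Any two rows of $R$
are within $1-p^*/8$ in total variation, where $n/p^*=T^*e^{o(H)}$. With
$J=\lceil80H/(p^*r)\rceil$ we obtain
\begin{equation}\label{e.mix}
\tv\big(K^k(y,\cdot),K^k(y',\cdot)\big)\le\eta^{\lfloor k/J\rfloor},\qquad
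JL\le T^*e^{o(H)},\qquad J\le e^{2H}.
\end{equation}

We now compare $g$ with $\hat g$ over $L$ steps. Put
$\zeta=12\theta\sqrt{LH}$ and $\Gamma=(mJ)^{1/3}$. Since
$L^{1/2}J^{1/3}=L^{1/6}(JL)^{1/3}$, \eqref{e.hyp} gives
\begin{equation}\label{e.small}
H^2\Gamma\zeta\to0\ \text{ under \eqref{B}},\qquad
Hm\zeta\to0\ \text{ under \eqref{C}}.
\end{equation}
On words of length $L$, $\log(P_x/\hat P_x)$ is a sum of $L$ terms bounded by
$\theta$. By \eqref{e.kl}, their conditional means under either law are at most
$\theta^2/2$ in absolute value, and $\theta^2L/2\le\theta\sqrt{LH}$. By the
Azuma--Hoeffding inequality, the set where $|\log(P_x/\hat P_x)|>\zeta/2$ has
probability at most $2e^{-25H/2}\le\eta/2$ under either law. Off this set
$|P_x-\hat P_x|\le\zeta P_x$. Hence every function $\varphi$ on $S^L$ satisfies
\begin{equation}\label{e.pert}
|\E_x\varphi-\hat\E_x\varphi|\le\zeta\,\E_x|\varphi-\E_x\varphi|+\eta\osc\varphi .
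\end{equation}

From now on we run the chain of $g$. Let $X_t=x^{(tL)}$, and let
$Y_t\in\Omega$ consist of its first $n$ coordinates. For $u:\Omega\to[0,1]$ put
\[
\bar u(x)=\E_xu(Y_1),\qquad\sigma_u(x)=\E_x|u(Y_1)-\bar u(x)| .
\]
Then \eqref{e.pert} gives
\begin{equation}\label{e.drift}
|\bar u-Ku|\le\zeta\sigma_u+\eta .
\end{equation}
Our task is to bound $\sigma_u$. For real $c$, the quantity $\E_x|u(Y_1)-c|$ is
at least $|\bar u(x)-c|$ and at least $\sigma_u(x)-|\bar u(x)-c|$. Therefore,
for $s>0$,
\begin{equation}\label{e.tanaka}
\E_x|u(Y_1)-c|\ge|\bar u(x)-c|
+\frac s2\,\mathbf 1\{\sigma_u(x)>s,\ |\bar u(x)-c|\le s/4\}.
\end{equation}
This discrete form of Tanaka's formula controls fluctuations near one level
$c$. Domination shows that few levels matter.

\begin{lem}\label{l.cells}
For every $u:\Omega\to[0,1]$ and $s>0$, the set
$\{\bar u(x):\sigma_u(x)\le2s\}$ is covered by at most $512m$ intervals of
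length $s/4$.
\end{lem}

\begin{proof}
If $\sigma_u(x)\le2s$, then $A=\{|u-\bar u(x)|\le4s\}$ has
$P_x(Y_1\in A)\ge1/2$. By \eqref{e.pert} and \eqref{e.K},
$2mq'(A)\ge1/2-\zeta-\eta-e^{-2}\ge1/4$. So a family of such values $\bar u(x)$
at mutual distances greater than $8s$ has at most $8m$ members. The intervals
of length $16s$ centred at a maximal family cover the set. Divide each into
$64$ parts.
\end{proof}

The time-dependent estimate is the following. Its proof is in
Section \ref{s.rest}.

\begin{lem}\label{l.var}
Assume \eqref{B}. For all $f:\Omega\to[0,1]$, $1\le j\le J$ and $x\in X$,
\[
\sum_{t=0}^{j-1}\E_x\,\sigma_{K^{j-t-1}f}(X_t)\le CH^2\Gamma\,\big(K^jf(x)+J\eta\big).
\]
\end{lem}

\subsection{The proof of Theorem \ref{t.main} under (B) and (C)}

\begin{proof}[Proof under \eqref{C}]
Let $\pi$ be the stationary law of $K$, let $f:\Omega\to[0,1]$, and put
$\kappa=1/(2J)$, so that $\kappa\ge\eta$. By \eqref{e.mix}, the function
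$\kappa\sum_{k\ge0}(K^kf-\pi f)$ has oscillation at most one. Adding a constant,
we get $u:\Omega\to[0,1]$ with $u-Ku=\kappa(f-\pi f)$.

Let $\mu$ be any $g$-measure and put $V=\int\sigma_u\,d\mu$. By \eqref{e.drift},
\[
\Delta:=\int|\bar u-u|\,d\mu\le2\kappa+\zeta V .
\]
Integrate \eqref{e.tanaka} against $\mu$. By stationarity the left side becomes
$\int|u-c|\,d\mu$, which is at most $\int|\bar u-c|\,d\mu+\Delta$. Thus
\[
s\,\mu\{\sigma_u>s,\ |\bar u-c|\le s/4\}\le2\Delta .
\]
Taking one $c$ in each interval of Lemma \ref{l.cells}, we find
$s\,\mu\{s<\sigma_u\le2s\}\le Cm\Delta$. Sum over the $O(H)$ values
$s=2^i\eta\le1$, $i\ge0$, to get
\[
V\le\eta+CHm(2\kappa+\zeta V).
\]
By \eqref{e.small} this gives $V\le CHm\kappa$. Since
$\int u\,d\mu=\int\bar u\,d\mu$, we conclude from \eqref{e.drift} that
\[
\Big|\int f\,d\mu-\pi f\Big|=\frac1\kappa\Big|\int(\bar u-Ku)\,d\mu\Big|
\le CHm\zeta+2J\eta\longrightarrow0 .
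\]
The law $\pi$ does not depend on $\mu$. Hence all $g$-measures agree on every
cylinder.
\end{proof}

\begin{proof}[Proof under \eqref{B}]
We verify both conditions of Lemma \ref{l.crit}. For $f:\Omega\to[0,1]$, sum
\eqref{e.drift} along the process $K^{J-t}f(Y_t)$. Lemma \ref{l.var} gives
\[
|\CL^{JL}f-K^Jf|\le CH^2\Gamma\zeta+J\eta\longrightarrow0 .
\]
As $\osc K^Jf\le\eta$, the $g$-measure is unique and attractive.

To estimate $\bar d$ we first truncate $K$. Each row of $K$ is a mixture of the
laws $\hat P_x$ on words of length $n$. By \eqref{e.tb} for $\hat g$, with
$a=0$ and $\lambda=1$, and by convexity, there is a probability vector $q$ on
$\Omega$ with $\sum_zK(y,z)^2/q(z)\le e^{W_n/4}\le e^{2H}$ for all $y$. Put
\[
\beta_z=e^{5H}q(z),\qquad f_z(y)=\min\{K(y,z)/\beta_z,1\}.
\]
Then $\beta_zf_z(y)\le K(y,z)$, and the differences sum over $z$ to at most
$e^{-3H}$. So $\tau_k(y,y')=\tv(K^k(y,\cdot),K^k(y',\cdot))$ satisfies, for
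$k\ge1$,
\begin{equation}\label{e.trunc}
\tau_k(y,y')\le e^{-3H}+\frac12\sum_z\beta_z\,|K^{k-1}f_z(y)-K^{k-1}f_z(y')| .
\end{equation}

By Griffeath's maximal coupling theorem \cite{grif}, two $K$-chains started at
$y$ and $y'$ can be coupled so that they coincide from step $k$ onwards with
probability $1-\tau_k(y,y')$, for every $k$. Fill in the blocks of $L$ symbols
conditionally on these states, identically once the chains coincide. This
couples $\hat P_y$ and $\hat P_{y'}$ so that the expected total number of
disagreements is at most
\begin{equation}\label{e.ham}
L\sum_{k\ge0}\tau_k(y,y')\le L\Big(2+\sum_{k=1}^J\tau_k(y,y')\Big)\le3JL .
\end{equation}

Let $N\ge J$, and let $F$ be a function on $S^{NL}$ that changes by at most one
when one symbol is changed. Given the first $t$ blocks, let $\varphi_t(w)$ be
the expectation of $F$ when the next block is $w$ and all later blocks are
generated by $\hat g$. Then
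\[
\E_xF-\hat\E_xF=\sum_{t<N}\E_x\big[\E_{X_t}\varphi_t-\hat\E_{X_t}\varphi_t\big].
\]
If $w$ and $w'$ end in the states $y$ and $y'$, then \eqref{e.ham} gives
\[
|\varphi_t(w)-\varphi_t(w')|\le L\Big(3+\sum_{k=1}^J\tau_k(y,y')\Big)\le4JL .
\]
Take $w,w'$ independent with law $P_{X_t}$. Then
$\E|u(y)-u(y')|\le2\sigma_u(X_t)$ for each $u$, so \eqref{e.pert} and
\eqref{e.trunc} yield
\[
\frac{|\E_xF-\hat\E_xF|}{NL}\le4J\eta+4\zeta+\frac\zeta N
\sum_{t<N}\sum_{k=1}^J\sum_z\beta_z\,\E_x\sigma_{K^{k-1}f_z}(X_t).
\]
Group the terms by the value of $d=t+k$. There are at most $2N$ groups. In each,
apply Lemma \ref{l.var} from time $d-j$, with $j=\min\{d,J\}$. Since
\[
\sum_z\beta_z(K^jf_z+J\eta)\le1+e^{5H}J\eta\le2,
\]
each group sums to at most $CH^2\Gamma$. By Kantorovich duality,
$\bar d_{NL}(P_x,\hat P_x)\le4J\eta+CH^2\Gamma\zeta$. Also
$\bar d_{NL}(\hat P_x,\hat P_y)\le3J/N$ by \eqref{e.ham}. Letting $N\to\infty$
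and then $n\to\infty$, we get $\inf_D\delta_D=0$.
\end{proof}

\subsection{Examples}\label{s.ex}

In this subsection $v_n=\var_n\log g$. Every non-increasing null sequence
occurs in this way. Indeed, take $S=\{\pm1\}$ and
$g(x)=\frac12(1+x_0\sum_{k\ge1}\lambda_kx_k)$, where $\lambda_k\ge0$,
$\Lambda_n=\sum_{k\ge n}\lambda_k$ and $\Lambda_1<1$. Then
$v_n=\log(1+2\Lambda_n/(1-\Lambda_1))$.

\begin{prop}
Condition \eqref{A} follows from \eqref{e.jop}, and also from
$\limsup\sqrt n\,v_n<2\sqrt2$.
\end{prop}

\begin{proof}
The second statement is clear. For the first, we show that
$\liminf W_n/\log n=0$. Otherwise $s_1+\dots+s_l\ge\kappa\log B_l$ for some
$\kappa>0$ and all large $l$. Since $s_l\le r_l^2/2$ and $r_l\to0$, we get
$r_1+\dots+r_l\ge2\log B_l$ for large $l$. But
$\sum_l(B_l-B_{l-1})B_l^{-2}<\infty$, which contradicts \eqref{e.jop}.
\end{proof}

\begin{prop}\label{p.12}
Let $\epsilon>0$. The $g$-measure is unique, Bernoulli and attractive if
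\[
\liminf_n v_n\big(\sqrt n\,e^{W_n/18}\big)^{1+\epsilon}=0,
\]
and it is unique if
\[
\liminf_n v_n\big(\sqrt n\,e^{W_n/24}\big)^{1+\epsilon}=0 .
\]
For every positive $\kappa<9$, respectively $\kappa<12$, there is a sequence $v$
with $W_n\ge\kappa\log n$ for all $n$ that satisfies the first, respectively
the second, condition for some $\epsilon>0$.
\end{prop}

\begin{proof}
Take $a=2v/3$ and $b=v/3$. Then $T_n(a)\le ne^{W_n/18}$,
$T_n(v)\le ne^{W_n/8}$ and $m_n(b)=e^{W_n/72}$. The two conditions imply
\eqref{B} and \eqref{C}, because
$\frac1{108}+\frac1{24}+\frac1{216}=\frac1{18}$ and
$\frac1{36}+\frac1{72}=\frac1{24}$.

For the example, let $n_0=0$. Given $v_1,\dots,v_{n_j}$, put $w_j=W_{n_j}$ and
\[
v_k^2=\kappa e^{-w_j/\kappa}\qquad(n_j<k\le n_{j+1}),
\]
where $n_{j+1}>n_j$ is so large that $w_{j+1}\ge(j+1)\log n_{j+1}$. This is a
non-increasing null sequence. Suppose inductively that
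$n_je^{-w_j/\kappa}\le1$. For $n_j<k\le n_{j+1}$ we then have
\[
W_k\ge w_j+\kappa\big(ke^{-w_j/\kappa}-1\big)\ge\kappa\log k ,
\]
which also continues the induction. At $n=n_j+1$ we have
$v_n=\sqrt\kappa\,e^{-w_j/(2\kappa)}$, $W_n\le w_j+\kappa$ and
$\log n=o(w_j)$. So the conditions hold, for small $\epsilon$, when
$2\kappa<18$ and $2\kappa<24$, respectively.
\end{proof}

In the last example the bound $c/\sqrt n$ may have any constant.

\begin{prop}\label{p.dip}
Suppose that $v_n\le c/\sqrt n$ for all large $n$, where $\gamma=c^2/8\ge1$,
and that $v_n\le n^{-\alpha}$ for infinitely many $n$. The $g$-measure is unique
if
\[
\alpha>\tfrac12+(\sqrt\gamma-1)^2,
\]
and it is unique, Bernoulli and attractive if
$\alpha>\frac16+\frac13\gamma+\frac13(\sqrt\gamma-1)^2$.
\end{prop}

\begin{proof}
Take $a_k=\min\{v_k,\sqrt{8/k}\}$. Then $T_n(a)=O(n)$, $T_n(v)=O(n^\gamma)$ and
$m_n(b)=O(n^{(\sqrt\gamma-1)^2})$. Apply \eqref{C} and \eqref{B}.
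\end{proof}

For $c=3$, for instance, $\alpha=0.504$ gives uniqueness and $\alpha=0.543$
gives the Bernoulli property.

\section{Remaining proofs}\label{s.rest}

\subsection{Proof of Lemma \ref{l.dom}}

For $y\in X$ and $n\le t\le D$, let $G(y,t)$ be the set of words of length $t$
on which
\[
Q_y\le mq\qquad\text{and}\qquad
pZ_y(t)\le\frac{Z_y(k_i)}{4c_i}\quad(0\le i\le I+1).
\]
By Markov's inequality, Lemma \ref{l.tilt} and \eqref{e.p}, each of these two
requirements fails with $Q_y$-probability at most $1/8$. So
$Q_y(G(y,t))\ge3/4$.

Run the chain under $P_x$. At each time $0\le s<n$ we start an attempt to follow
the tilted law. Let $Z^s(t)$ be $Z_{x^{(s)}}(t)$ evaluated on
$\xi_{s+1}\dots\xi_{s+t}$; it has mean one. Let $U_0,\dots,U_{n-1}$ be uniform
on $[0,1]$, independent of each other and of the chain. Call attempt $s$
\emph{alive at age $t$} if
\[
U_s\le\frac{Z^s(k_i)}{4nc_i}\quad\text{for all $i$ with }k_i\le t .
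\]
For $1\le i\le I$, and for each of the $k_i$ ages $t\in[k_i,k_{i-1})$, this has
probability at most $1/(4nc_i)$. Let $F_s$ be the event that no attempt $s'<s$
is alive at age $s-s'$. It is determined by $\xi_1,\dots,\xi_s$ and
$U_0,\dots,U_{s-1}$, and
\[
1-\PP(F_s)\le\sum_{i=1}^I\frac{k_i}{4nc_i}\le\sum_{i\ge1}\frac1{4(i+1)^2}<\frac14 .
\]

Let $E_s$ be the event that $F_s$ occurs, that
$\xi_{s+1}\dots\xi_D\in G(x^{(s)},D-s)$, and that $U_s\le pZ^s(D-s)/n$. On $E_s$
attempt $s$ is alive at every age, so $F_{s'}$ fails for all $s'>s$. Hence the
events $E_s$ are disjoint.

On $G(x^{(s)},D-s)$ we have $pZ^s(D-s)/n\le1/(4nc_{I+1})\le1$. Therefore, given
$\xi_1,\dots,\xi_s$ and $U_0,\dots,U_{s-1}$, the probability that $E_s$ occurs
with $\xi_{s+1}\dots\xi_D=w$ is exactly
\[
\frac pn\,\mathbf 1_{F_s}\,Q_{x^{(s)}}(w)\,\mathbf 1\{w\in G(x^{(s)},D-s)\},
\]
and this is at most $(pm/n)q(w)$. Let $\nu_x$ be the law of
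$(\xi_{n+1},\dots,\xi_D)$ restricted to $\bigcup_sE_s$. Then $\nu_x\le R_x$, and
its mass is at least $(3/4)^2p$. Moreover $\nu_x\le pm\bar q$, where $\bar q$ is
the average over $s$ of the $q$-law of the last $D-n$ symbols of a word of
length $D-s$.

If $m=1$, then $\nu_x$ and $\nu_y$ both lie below $p\bar q$. Their minimum
therefore has mass at least $2\cdot9p/16-p=p/8$. \qed

\subsection{Proof of Lemma \ref{l.var}}

Put $M_t=K^{j-t}f(Y_t)$ for $0\le t\le j$. For $t<j$, let $\bar M_t$ and
$\sigma_t$ be the conditional mean and the conditional mean absolute deviation
of $M_{t+1}$ given $X_t$. Thus $\sigma_t=\sigma_{K^{j-t-1}f}(X_t)$, and by
\eqref{e.drift}
\begin{equation}\label{e.d2}
|\bar M_t-M_t|\le\zeta\sigma_t+\eta .
\end{equation}

\emph{Step 1.} Let $\rho\ge J\eta$ and $\tau=j\wedge\min\{t:M_t>\rho\}$. We
claim that
\begin{equation}\label{e.step}
V:=\E_x\sum_{t<\tau}\sigma_t\le CH\Gamma\rho .
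\end{equation}
We may assume $M_0\le\rho$. In this step we stop the process at $\tau$, so that
$M_{t+1}=\bar M_t=M_t$ and $\sigma_t=0$ for $t\ge\tau$. Put
$\Delta=\rho+\zeta V$. By \eqref{e.d2},
\[
\sum_t\E_x|\bar M_t-M_t|\le\Delta,\qquad\E_xM_j\le2\Delta .
\]
Fix $s>0$ and let $p_t=P_x(s<\sigma_t\le2s)$. We bound these probabilities in
two ways.

First sum \eqref{e.tanaka} over $t$, at a fixed level $c$. The sum telescopes to
\[
\frac s2\sum_tP_x\big(\sigma_t>s,\ |\bar M_t-c|\le s/4\big)
\le\E_x|M_j-M_0|+\Delta\le4\Delta .
\]
Since $M_{t+1}\ge0$, we have $\sigma_t\le2\bar M_t$. For $t<\tau$, \eqref{e.d2}
then gives $\bar M_t\le3\rho$ and $\sigma_t\le6\rho$. So either all $p_t$
vanish, or $s<6\rho$ and $[0,3\rho]$ is covered by at most $18\rho/s$ intervals
of length $s/4$. Taking one $c$ in each, we obtain
\begin{equation}\label{e.one}
s^2\sum_tp_t\le C\rho\Delta\le C\Delta^2 .
\end{equation}

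Next use an independent copy $M'$ of the stopped process as a moving level.
Given both histories up to time $t$, Jensen's inequality shows that
$|M_{t+1}-M'_{t+1}|$ has mean at least that of $|M_{t+1}-\bar M'_t|$. Apply
\eqref{e.tanaka} with $c=\bar M'_t$ and sum over $t$:
\[
\frac s2\sum_t\PP\big(\sigma_t>s,\ |\bar M_t-\bar M'_t|\le s/4\big)
\le\E|M_j-M_j'|+2\Delta\le6\Delta .
\]
By Lemma \ref{l.cells}, the event $\{s<\sigma_t\le2s\}$ splits into at most
$512m$ parts, on each of which $\bar M_t$ varies by at most $s/4$. By the
Cauchy--Schwarz inequality, both copies fall in the same part with probability
at least $p_t^2/(512m)$. Hence
\begin{equation}\label{e.two}
s\sum_tp_t^2\le Cm\Delta .
\end{equation}

There are at most $J$ values of $t$, so \eqref{e.one} and \eqref{e.two} give
\[
\Big(s\sum_tp_t\Big)^3\le\Big(s^2\sum_tp_t\Big)\cdot J\cdot\Big(s\sum_tp_t^2\Big)
\le C\Gamma^3\Delta^3 .
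\]
Take cube roots and sum over $s=2^i\eta\le1$, $i\ge0$. We get
$V\le J\eta+CH\Gamma(\rho+\zeta V)$, and \eqref{e.step} follows from
\eqref{e.small}.

\emph{Step 2.} Return to the unstopped process, and let
$V^*=\E_x\sum_{t<j}\sigma_t$. Put $\rho_i=2^iJ\eta$ and
$\tau_i=j\wedge\min\{t:M_t>\rho_i\}$ for $i\ge0$. We have $\tau_i=j$ once
$\rho_i\ge1$, so only $O(H)$ values of $i$ matter. By \eqref{e.step}, the times
$t<\tau_0$ contribute at most $CH\Gamma J\eta$ to $V^*$. By \eqref{e.step} and
the Markov property of $(X_t)$ at $\tau_{i-1}$, the times
$\tau_{i-1}\le t<\tau_i$ contribute at most
$CH\Gamma\rho_iP_x(\tau_{i-1}<j)$. By \eqref{e.d2},
\[
\rho_{i-1}P_x(\tau_{i-1}<j)\le\E_xM_{\tau_{i-1}}\le M_0+J\eta+\zeta V^* .
\]
Thus $V^*\le CH^2\Gamma(M_0+J\eta+\zeta V^*)$. By \eqref{e.small}, the last term
can be absorbed into the left side. \qed

\subsection{Proof of Theorem \ref{t.main} under (A)}

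We need an entropy estimate of the kind introduced by Marton \cite{marton}.
Suppose that $L$ divides $D$, and that $\nu\le2P_x$ and $\nu'\le2P_y$ are
probability measures on $S^D$. Then
\begin{equation}\label{e.marton}
\bar d_D(\nu,\nu')\le\delta_L+2\sqrt{L/D}.
\end{equation}
To see this, couple $\nu$ and $\nu'$ successively on blocks of length $L$. Let
$e_r$ be the total variation distance between the conditional laws of block $r$
under $\nu$ and under $P_x$, given the earlier blocks. Define $e_r'$ likewise
for $\nu'$ and $P_y$. Block $r$ can be coupled with an expected proportion of
disagreements at most $\delta_L+e_r+e_r'$. Pinsker's inequality and the chain
rule for relative entropy give $\sum_r\E e_r^2\le\frac12\log2$, and the same for
$e_r'$. Now \eqref{e.marton} follows from the Cauchy--Schwarz inequality.

Fix an integer $d\ge1$ and a function $f:X\to[0,1]$ that depends on finitely
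many coordinates. Put $\omega(k)=\osc\CL^kf$. Let $n_0$ be a large integer at
which the inequality in \eqref{A} holds, and set
\[
N=\lfloor\log_2n_0\rfloor,\qquad\lambda=\frac{(\log\log n_0)^{-\beta}}{32},\qquad
\Phi(j)=\frac{W_{2^j}}{8\log2}-(1-2\lambda)j .
\]
Then $\Phi(0)\ge0$, $\Phi(j+1)\ge\Phi(j)-1$ and $\Phi(N)\le-\lambda N$. Call $j$
a \emph{record} if $\Phi(j)\le0$ and $\Phi(j)\le\Phi(j')$ for all $j'<j$. The
first passages of $\Phi$ to or below $-1,-2,\dots$ give at least
$\lfloor\lambda N\rfloor$ distinct records in $[0,N]$.

Let $j\in[d,N]$ be a record. Apply Lemma \ref{l.dom} with $a=v$, $b=0$, $D=2^j$
and $n=2^{j-d}$. The record property gives $A_i\le(1-2\lambda)(i+d)\log2$. So the
sum in \eqref{e.p} is at most
\[
(2^{d+2}p)^\lambda\sum_{i\ge0}(i+1)2^{-\lambda^2i}\le4\lambda^{-4}(2^{d+2}p)^\lambda ,
\]
and we may take $p=2^{-d-2}(\lambda^4/32)^{1/\lambda}$. Put $h=p/8$. Since
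$\beta<1$, we have $h=N^{-o(1)}$.

Any two laws $R_x,R_y$ have a common part of mass $h$. Hence, on $S^D$, we can
write
\[
P_x=hP_x^0+(1-h)P_x^1,\qquad P_y=hP_y^0+(1-h)P_y^1,
\]
where $P_x^0$ and $P_y^0$ give the same law to the last $D-n$ symbols, while
$P^1_x\le2P_x$ and $P^1_y\le2P_y$. By \eqref{e.marton}, for $L$ dividing $D$,
\begin{equation}\label{e.r1}
\delta_D\le h2^{-d}+(1-h)\delta_L+2\sqrt{L/D}.
\end{equation}
If $f$ depends only on the first $n$ coordinates, then \eqref{e.kl} and
Pinsker's inequality give $\var_n\CL^Lf\le v_n\sqrt L$. Also
$v_n^2\le W_n/n\le8N/n$. So the same decomposition gives, for $L\le D$,
\begin{equation}\label{e.r2}
\omega(2D)\le\omega(D+L)\le(1-h)\omega(L)+\sqrt{8NL/n}.
\end{equation}

For large $N$ we can choose records $d\le j_0<\dots<j_M\le N$, with
$M=\lfloor\sqrt N\rfloor$ and gaps at least $10\log_2N+d+1$. Put $D_r=2^{j_r}$.
For $r=1,\dots,M$, take $D=D_r$ and use \eqref{e.r1} with $L=D_{r-1}$ and
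\eqref{e.r2} with $L=2D_{r-1}$. We obtain
\[
\delta_{D_M}\le2^{-d}+(1-h)^M+2MN^{-5},\qquad
\omega(2D_M)\le(1-h)^M+3MN^{-4}.
\]
As $n_0\to\infty$ we have $hM\to\infty$. Hence $\inf_k\omega(k)=0$ and
$\inf_D\delta_D\le2^{-d}$. Since $d$ and $f$ were arbitrary,
Lemma \ref{l.crit} completes the proof. \qed

\end{document}
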